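\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{conj}[lemm]{Conjecture}

\begin{document}
\title[Very ampleness and nef cotangent bundles]{A linear bound for very ampleness on varieties with nef cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an abelian variety, a divisor with an isolated non-klt point controls very ampleness and jets, and not only basepoints. We extend this to all smooth projective varieties, with a correction measuring how far the cotangent bundle is from being nef. In particular, if $X$ is an $n$-fold with nef cotangent bundle and $L$ is ample, then $2K_X+4nL$ is very ample and $(k+1)(K_X+2nL)$ separates $k$-jets at every point.
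\end{abstract}
\maketitle

\section{Introduction}
The Angehrn--Siu--Helmke method produces sections of adjoint bundles which do not vanish at a given point, but it gives no direct control of their derivatives. This is the main obstacle to the second half of Fujita's conjecture.

\begin{conj}\label{fujita}
Let $L$ be an ample divisor on a smooth complex projective variety $X$ of dimension $n$. Then $K_X+mL$ is very ample for $m\geq n+2$.
\end{conj}

On abelian varieties the obstacle can be avoided. We first recall how.

\subsection{Isolated non-klt points}
For $x\in X$, let $r'(L,x)$ be the infimum of the rational numbers $t$ for which there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}tL$ having $x$ as an isolated point of $\Nklt(X,D)$. By Nadel vanishing, $x$ is not a basepoint of $K_X+mL$ when $m>r'(L,x)$.

If $X$ is an abelian variety, Ito \cite{Ito} showed that $r'(L,x)$ is an upper bound for the basepoint freeness threshold $\beta(L)$ of Jiang and Pareschi \cite{JP}. Jiang \cite{J} estimated $\beta(L)$ in higher dimensions in this way. Since $\beta(L)$ governs syzygies and jets \cite{JP,C1,C2}, one isolated non-klt point yields much more than freeness. For example, $mL$ is very ample when $m>2r'(L,x)$. These arguments use translations and twists by $\mathrm{Pic}^0(X)$. We will replace both by differential operators in positive characteristic.

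\subsection{Known results}
Angehrn and Siu \cite{AS} and Helmke \cite{Hel} obtained quadratic bounds for freeness. Han \cite{Han} recently obtained the linear bound $C_0n$, where $C_0=1.776\ldots$, and the sharp bound $n+1$ is proved in the preprint \cite{OAI}. The same kind of method separates distinct points \cite{AS,Han}.

Much less is known for tangent vectors. Conjecture \ref{fujita} holds for surfaces by \cite{Rei}. In dimension at least three we know of no bound on $m$ depending only on $n$. Demailly \cite{D1} and Siu \cite{Siu} found such bounds for $2K_X+mL$, and by \cite{D2} this divisor is very ample for $m\geq 2+\binom{3n+1}{n}$. Freeness and Castelnuovo--Mumford regularity give polynomial bounds, at the price of about $n$ copies of $K_X$. For instance, when $K_X$ is ample, \cite{OAI} shows in this way that $((n+2)^2+1)K_X$ is very ample.

\subsection{Main results}
A divisor $N$ separates $k$-jets at $x$ if $H^0(X,N)\to \cO_X(N)\otimes\cO_X/\fm_x^{k+1}$ is surjective.

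\begin{theo}\label{thm1}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$ with nef cotangent bundle, and let $L$ be an ample divisor.
\begin{itemize}
\item[(1)] $2K_X+mL$ is very ample for $m\geq 2C_0n$, and in particular for $m\geq4n$.
\item[(2)] For $k\geq0$ and $m\geq (k+1)C_0n$, the divisor $(k+1)K_X+mL$ separates $k$-jets at every point.
\end{itemize}
\end{theo}

No assumption is made on the fundamental group or the irregularity of $X$. Taking $L=K_X$, we obtain Conjecture \ref{fujita} for the canonical polarization of these varieties, up to a factor $4$.

\begin{coro}\label{cor1}
If $\Omega_X$ is nef and $K_X$ is ample, then $mK_X$ is very ample for $m\geq 4n+2$.
\end{coro}

Theorem \ref{thm1} comes from a criterion which holds on every smooth projective variety. Let $\pi:\mathbb P(\Omega_X)\to X$ be the bundle of rank one quotients and $\xi$ its tautological class. For a $\mathbb Q$-divisor $B$, we say that $\Omega_X\langle B\rangle$ is nef (resp.\ ample) if $\xi+\pi^*B$ is nef (resp.\ ample).

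\begin{theo}\label{thm2}
Let $X$ be a smooth complex projective variety of dimension $n\geq 1$, $L$ an ample divisor, and $B$ a nef $\mathbb Q$-divisor such that $\Omega_X\langle B\rangle$ is nef. Let $k\geq0$ be an integer, $t$ a real number, and $N$ a divisor such that
$$N-(k+1)(K_X+tL)-knB$$
is nef.
\begin{itemize}
\item[(1)] If $r'(L,x)<t$, then $N$ separates $k$-jets at $x$.
\item[(2)] If $k=1$ and $r'(L,x)<t$ for all $x\in X$, then $N$ is very ample.
\end{itemize}
\end{theo}

For an abelian variety we may take $B=0$, and we recover the bound $2r'(L,x)$ recalled above. In general we get the following.

\begin{coro}\label{cor2}
Let $\tau$ and $\nu\geq0$ be rational numbers such that $\tau L-K_X$ and $\Omega_X\langle\nu L\rangle$ are nef. Then $K_X+mL$ is very ample for $m\geq \tau+(\nu+2C_0)n$.
\end{coro}

\begin{rema}
These results fall short of Conjecture \ref{fujita}. Our argument needs a second copy of $K_X$, and on an arbitrary variety we cannot remove the term $nB$. We also make no claim about the syzygy conjectures studied in \cite{J}. The constant $C_0$ is taken from the preprint \cite{Han}, while Theorem \ref{thm2} relies only on published results.
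\end{rema}

The proof takes place modulo a large prime $p$. An isolated non-klt point gives a section which spans the socle of $\cO_X/\fm_x^{[p]}$. Sections of a line bundle on a neighbourhood of the diagonal act as differential operators, and they move this socle element to every element of $\cO_X/\fm_x^{[p]}$. Finally, the Cartier operator turns suitable products of the resulting sections into sections of $N$ with prescribed jets.

The passage from $\cO_X/\fm_x^{[p]}$ to adjoint bundles follows Musta\c{t}\u{a} and Schwede \cite{MS}. Differentiating sections at the expense of a twist goes back to Demailly \cite{D1} and Ein--K\"uchle--Lazarsfeld \cite{EKL}. The description of $F^*F_*$ by the diagonal is classical; see for instance \cite{Sun}.

\section{Preliminaries}
\subsection{Log canonical centers}
The following is what Han constructs in the proof of \cite[Theorem 1.1]{Han}; see the outline in the introduction of that paper.

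\begin{theo}\label{han}
Let $L$ be an ample divisor on a smooth complex projective $n$-fold $X$ and let $x\in X$. There is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}sL$ with $s<C_0n$ such that $(X,D)$ is log canonical near $x$ and $\{x\}$ is its only log canonical center through $x$. Hence $r'(L,x)<C_0n$.
\end{theo}

\subsection{Reduction modulo $p$}\label{reduction}
Suppose we are given $X$ together with finitely many points, divisors, sections and ideals. They are defined over a finitely generated subring $R\subset\mathbb C$. After localizing, $R$ is smooth over $\mathbb Z$ and the model of $X$ is smooth and projective over $R$.

A \emph{reduction} is a geometric fibre over a closed point of $\Spec R$. A statement holds for a \emph{general reduction} if it holds over all closed points of a dense open subset. We write $\Bbbk$ for the ground field of a reduction and $p$ for its characteristic, and we keep the same notation for the reduced objects.

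For a general reduction, $p$ exceeds any given bound, and finitely many given ample or very ample divisors remain so. Every reduction lifts to $W_2(\Bbbk)$, since $R$ is smooth over $\mathbb Z$. By generic flatness and base change, restriction of the sections of a given line bundle to a given finite subscheme is surjective over $\mathbb C$ if and only if it is surjective for a general reduction.

Let $\fm=\fm_x$ and let $q$ be a power of $p$. The ideal $\fm^{[q]}$ is generated by the $q$-th powers of the elements of $\fm$. Frobenius is faithfully flat on $\cO_{X,x}$, so
\begin{equation}\label{flat}
g\in\fm^{[p]}\quad\Longleftrightarrow\quad g^q\in\fm^{[pq]}.
\end{equation}
The $F$-pure threshold of a nonzero ideal $\fa\subset\fm$ is
$$\fpt_x(\fa)=\lim_{q\to\infty}\frac{\max\{j\mid \fa^j\not\subset\fm^{[q]}\}}{q}.$$
We use the comparison theorem of Hara and Yoshida \cite[Theorem 6.8]{HY} in the following form; see also \cite[Section 3]{MTW}.

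\begin{theo}\label{HY}
Let $\fa\subset\fm_x$ be a nonzero ideal on the complex variety $X$ and let $c'<\lct_x(\fa)$. For a general reduction,
$$c'<\fpt_x(\fa)\leq\lct_x(\fa),$$
where the log canonical threshold is computed over $\mathbb C$.
\end{theo}

\subsection{Vanishing}
We need Kodaira vanishing in the form proved by Deligne, Illusie and Raynaud \cite[Corollaire 2.8]{DI}.

\begin{theo}\label{DI}
Let $V$ be a smooth projective variety over $\Bbbk$ which lifts to $W_2(\Bbbk)$, with $\dim V\leq p$. Then $H^i(V,K_V+A)=0$ for $i>0$ and every ample divisor $A$.
\end{theo}

If $H$ is very ample, a coherent sheaf $\mathcal F$ with $H^i(\mathcal F(-iH))=0$ for all $i>0$ is globally generated, by Castelnuovo--Mumford regularity. We deduce two generation statements which are uniform in $p$.

\begin{lemm}\label{generation}
Let $X$ be a reduction with $p\geq2n$ and let $H$ be very ample on $X$.
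\begin{itemize}
\item[(1)] A divisor $W$ is basepoint free if $W-K_X-(n+1)H$ is nef.
\item[(2)] Suppose that $\Omega_X\langle B'\rangle$ is ample, $j\geq0$, and $Q$ is a divisor such that $Q-2K_X-(j+n)B'-nH$ is nef. Then $S^j\Omega_X\otimes\cO_X(Q)$ is globally generated and has no higher cohomology.
\end{itemize}
\end{lemm}

\begin{proof}
In (1), the divisor $W-iH-K_X$ is ample for $i\leq n$, so Theorem \ref{DI} and regularity apply.

For (2), put $P=\mathbb P(\Omega_X)$. It has dimension $2n-1$, it lifts to $W_2(\Bbbk)$, and $K_P=-n\xi+2\pi^*K_X$. For $0\leq i\leq n$, the divisor
\begin{multline*}
j\xi+\pi^*(Q-iH)-K_P\\
=(j+n)(\xi+\pi^*B')+\pi^*\big(Q-2K_X-(j+n)B'-iH\big)
\end{multline*}
is ample. Since $R\pi_*\cO_P(j\xi)=S^j\Omega_X$, Theorem \ref{DI} shows that $S^j\Omega_X\otimes\cO_X(Q-iH)$ has no higher cohomology for these $i$. Both assertions follow.
\end{proof}

\subsection{The Cartier operator}
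Let $X$ be a reduction and $F$ its absolute Frobenius. The trace $F_*\omega_X\to\omega_X$ induces, for every divisor $N$, a map
$$C:F_*\cO_X\big(pN-(p-1)K_X\big)\longrightarrow\cO_X(N).$$
Let $z_1,\ldots,z_n$ be local coordinates at $x$. Trivialize $\omega_X$ by $dz_1\wedge\cdots\wedge dz_n$ and choose a local generator of $\cO_X(N)$. Then $C$ is additive and $C(g^pg')=gC(g')$. Among the monomials $z^\alpha$ with $0\leq\alpha_i<p$, it sends $(z_1\cdots z_n)^{p-1}$ to $1$ and all others to $0$; see \cite[Section 1.3]{BK}. In particular
\begin{equation}\label{cartier}
C\big((\fm^{[p]})^j\big)\subset\fm^j\qquad(j\geq0).
\end{equation}

We call a local section $s$ of a line bundle a \emph{socle section at $x$} if, in a local trivialization,
$$s\notin\fm^{[p]}\qquad\text{and}\qquad \fm s\subset\fm^{[p]}.$$
This does not depend on the trivialization. It means that $s\equiv\lambda(z_1\cdots z_n)^{p-1}$ modulo $\fm^{[p]}$ for some $\lambda\in\Bbbk^*$. For $g\in\cO_{X,x}$ we then have $gs\equiv g(x)s$ modulo $\fm^{[p]}$, and therefore
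\begin{equation}\label{socle-trace}
C(gs)^p\equiv\lambda\, g(x)\pmod{\fm^{[p]}}.
\end{equation}
Thus $C(gs)$ is a unit whenever $g$ is a unit.

Every $g\notin\fm^{[p]}$ has a multiple $z^\alpha g$ which is a socle section. Indeed, it suffices to take $|\alpha|$ maximal such that $z^\alpha g\notin\fm^{[p]}$.

\section{Sections on the Frobenius neighbourhood of a point}
\subsection{Reaching the socle}
We first translate the output of the Angehrn--Siu--Helmke method into characteristic $p$.

\begin{prop}\label{socle}
Let $L$ be an ample divisor on a smooth complex projective variety $X$ and let $t>r'(L,x)$. For a general reduction, $H^0(X,\lfloor tp\rfloor L)$ contains a socle section at $x$.
\end{prop}

\begin{proof}
Fix $l_0>0$ such that $H=l_0L$ is very ample. Choose $\phi_0,\ldots,\phi_n\in H^0(X,H)$ such that $\phi_0(x)\neq0$ and the $z_i=\phi_i/\phi_0$ are local coordinates at $x$.

There are $t_0<t$ and an effective $D\sim_{\mathbb Q}t_0L$ such that $x$ is isolated in $\Nklt(X,D)$. Write $D=\frac{t_0}{l}\mathrm{div}(f)$ with $f\in H^0(X,lL)$, and set $c=\lct_x(f)\leq t_0/l$. The pair $(X,c\,\mathrm{div}(f))$ is klt on a punctured neighbourhood of $x$. Hence a divisor $E$ computing $c$ has center $\{x\}$. Its log discrepancy over $X$ is $cw$, where $w=\ord_Ef$.

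Choose an integer $u>0$ so large that
$$t_1:=t_0+\frac{l_0c}{u}<t,$$
and let $\fa=f^u\fm$. Since $\ord_E\fm\geq1$,
$$\gamma:=\lct_x(\fa)\leq\frac{cw}{uw+1}<\frac cu .$$
Fix $c'$ with $u\gamma<c'<c$. By Theorem \ref{HY}, a general reduction satisfies $\fpt_x(f)>c'$ and $\fpt_x(\fa)\leq\gamma$.

Put $b=\lfloor c'p\rfloor$. If $f^b$ were in $\fm^{[p]}$, then \eqref{flat} would give $\fpt_x(f)\leq b/p\leq c'$. So $f^b\notin\fm^{[p]}$, and there is an $\alpha$ such that $g=f^bz^\alpha$ is a socle section at $x$.

We claim that $|\alpha|\leq cp/u$ when $p$ is large. Otherwise $|\alpha|>b/u$, so $g\in\fa^{\lfloor b/u\rfloor}$. By \eqref{flat}, $\fa^{q\lfloor b/u\rfloor}\not\subset\fm^{[pq]}$ for every $q$. Hence
$$\gamma\geq\fpt_x(\fa)\geq\frac{\lfloor b/u\rfloor}{p}\geq\frac{c'}u-\frac2p .$$
This is false for large $p$, because $c'/u>\gamma$. The claim follows.

The global section $f^b\phi_1^{\alpha_1}\cdots\phi_n^{\alpha_n}$ is therefore a socle section of $aL$, where $a=bl+l_0|\alpha|\leq t_1p$. For large $p$ the divisor $(\lfloor tp\rfloor-a)L$ is basepoint free by Lemma \ref{generation}(1). We conclude by multiplying by one of its sections which does not vanish at $x$.
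\end{proof}

\subsection{Differentiating a socle section}
The next proposition is the only place where the cotangent bundle enters.

\begin{prop}\label{operators}
Let $X$ be a reduction with $p\geq2n$, $H$ a very ample divisor, and $B'$ a nef $\mathbb Q$-divisor such that $\Omega_X\langle B'\rangle$ is ample. Let $M$ and $M'$ be divisors such that
$$M'-M-(p+1)K_X-npB'-nH$$
is nef. If $H^0(X,M)$ contains a socle section $s$ at $x$, then
$$H^0(X,M')\longrightarrow\cO_X(M')\otimes\cO_X/\fm_x^{[p]}$$
is surjective.
\end{prop}

\begin{proof}
Let $\cI$ be the ideal of the diagonal of $X\times X$, let $p_1,p_2$ be the projections, and let $Y$ be the subscheme defined by $\cI^{[p]}$. As $\Bbbk$ is perfect, $Y$ is the fibre product of $F:X\to X$ with itself. Set
$$\cL=p_1^*\cO_X(M')\otimes p_2^*\cO_X\big(-M-(p-1)K_X\big).$$
Its restriction to the diagonal is $\cO_X(Q)$, where $Q=M'-M-(p-1)K_X$.

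{\bf Step 1.} We show that $p_{2*}(\cL|_Y)$ is globally generated.

Put $e=n(p-1)$. The ideal $\cI$ is locally generated by $n$ elements, so $\cI^{e+1}\subset\cI^{[p]}$. Hence $p_{2*}(\cL|_Y)$ is a quotient of $p_{2*}(\cL/\cI^{e+1}\cL)$. The latter sheaf has a filtration with graded pieces
$$S^j\Omega_X\otimes\cO_X(Q),\qquad 0\leq j\leq e.$$
By assumption $Q-2K_X-npB'-nH$ is nef. Since $j+n\leq np$ and $B'$ is nef, Lemma \ref{generation}(2) shows that each piece is globally generated and has no $H^1$. A successive extension of such sheaves is globally generated, and so is any quotient of it.

The projection $p_1$ identifies the fibre $Y\cap(X\times\{x\})$ with $\Spec(\cO_X/\fm_x^{[p]})$. After trivializing the second factor of $\cL$ at $x$, we thus obtain a surjective restriction map
\begin{equation}\label{restriction}
\rho:H^0(Y,\cL)\longrightarrow\cO_X(M')\otimes\cO_X/\fm_x^{[p]}.
\end{equation}

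{\bf Step 2.} We let $H^0(Y,\cL)$ act on $s$.

Pull back $C:F_*\omega_X^{1-p}\to\cO_X$ by $F$. By flat base change this gives an $\cO_X$-linear map
$$\mathrm{Tr}:p_{1*}\big(p_2^*\omega_X^{1-p}|_Y\big)=F^*F_*\omega_X^{1-p}\longrightarrow\cO_X ,$$
which is locally $g\otimes g'\mapsto g\,C(g')^p$. For $\kappa\in H^0(Y,\cL)$, the product $\kappa\cdot p_2^*s$ is a section of $p_1^*\cO_X(M')\otimes p_2^*\omega_X^{1-p}$ on $Y$. We may therefore define
$$T_\kappa(s)=\mathrm{Tr}(\kappa\cdot p_2^*s)\in H^0(X,M').$$
Near $(x,x)$, write $\kappa=\sum_ig_i\otimes g_i'$. By \eqref{socle-trace} there is a constant $\lambda\neq0$, independent of $\kappa$, such that
$$T_\kappa(s)=\sum_ig_i\,C(g_i's)^p\equiv\lambda\sum_ig_i'(x)\,g_i=\lambda\,\rho(\kappa)\pmod{\fm_x^{[p]}}.$$
The proposition follows from the surjectivity of \eqref{restriction}.
\end{proof}

\section{Jets and very ampleness}
\subsection{The proof of Theorem \ref{thm2}}
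\begin{proof}
In (1) we fix the point $x$. Once (1) is known, it remains in (2) to separate two given points $x\neq y$, and we then fix both.

{\bf Step 1.} We choose the numerical data.

Take a rational number $t'<t$ which is larger than $r'(L,\cdot)$ at the fixed points. Take a rational $\epsilon>0$ with $kn\epsilon<(k+1)(t-t')$ and put $B'=B+\epsilon L$. Then $B'$, $\Omega_X\langle B'\rangle$ and
$$G:=N-(k+1)(K_X+t'L)-knB'$$
are ample. Fix an integer $d>0$ such that $dB'$ is integral, a very ample divisor $H$, and an integer $p_0\geq2n$ such that
$$G_0:=p_0G-kK_X-kdB'-(k+1)(n+1)H$$
is ample.

We now pass to a general reduction with $p\geq p_0$, on which all these ampleness properties still hold. By Subsection \ref{reduction}, it suffices to separate the jets, or the two points, on this reduction. Let $\theta\in\{0,\ldots,d-1\}$ be such that $d$ divides $np+\theta$. Define the integral divisors
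\begin{align*}
M&=\lfloor t'p\rfloor L,\\
M'&=M+(p+1)K_X+(np+\theta)B'+nH,\\
W&=pN-(p-1)K_X-M-k(M'+H).
\end{align*}
A direct computation gives
\begin{multline*}
W-K_X-(n+1)H\\
=G_0+(p-p_0)G+k(d-\theta)B'+(k+1)(t'p-\lfloor t'p\rfloor)L .
\end{multline*}
So $W$ is basepoint free by Lemma \ref{generation}(1).

By Proposition \ref{socle}, there is a socle section $s\in H^0(X,M)$ at $x$. By Proposition \ref{operators}, $H^0(X,M')$ surjects onto $\cO_X(M')\otimes\cO_X/\fm_x^{[p]}$. In case (2) the same surjectivity holds at $y$.

For any $g_1,\ldots,g_k\in H^0(X,M')$, $\psi_1,\ldots,\psi_k\in H^0(X,H)$ and $w\in H^0(X,W)$, the product
\begin{equation}\label{product}
\sigma=s\,w\prod_{a=1}^k g_a\psi_a
\end{equation}
is a section of $pN-(p-1)K_X$. Hence $C(\sigma)\in H^0(X,N)$.

{\bf Step 2.} We separate $k$-jets at $x$.

Write $\fm=\fm_x$. Choose $\phi_0,\ldots,\phi_n\in H^0(X,H)$ such that $\phi_0(x)\neq0$ and the $z_i=\phi_i/\phi_0$ are local coordinates at $x$. We trivialize $H$ by $\phi_0$. Consider a monomial $z^\alpha=z_{i_1}\cdots z_{i_j}$ with $0\leq j\leq k$.

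For $a\leq j$, choose $g_a\equiv z_{i_a}^{p-1}$ modulo $\fm^{[p]}$ and $\psi_a=\phi_{i_a}$. Then
$$g_a\psi_a\in z_{i_a}^p+\fm\cdot\fm^{[p]},
\qquad\text{so}\qquad
\prod_{a\leq j}g_a\psi_a\in z^{p\alpha}+\fm\cdot(\fm^{[p]})^j.$$
Choose $w$, and $g_a,\psi_a$ for $a>j$, not vanishing at $x$. Their product is a unit $v$ of $\cO_{X,x}$. Since $\fm s\subset\fm^{[p]}$, the section \eqref{product} satisfies
$$\sigma\equiv z^{p\alpha}vs\pmod{(\fm^{[p]})^{j+1}}.$$
By \eqref{cartier},
$$C(\sigma)\equiv z^\alpha\,C(vs)\pmod{\fm^{j+1}},$$
and $C(vs)$ is a unit by \eqref{socle-trace}. Thus every monomial of degree at most $k$ is, up to a nonzero scalar, the initial form of a global section of $N$. This proves (1).

{\bf Step 3.} We assume that $k=1$ and separate $x$ from $y$.

By Step 2, neither point is a basepoint of $N$. It is therefore enough to find a section of $N$ vanishing at exactly one of them.

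Suppose first that $s\in\fm_y^{[p]}$. Choose $w$, $g_1$ and $\psi_1$ not vanishing at $x$. Then $C(\sigma)$ is nonzero at $x$ by \eqref{socle-trace}, and it vanishes at $y$ by \eqref{cartier}.

Suppose now that $s\notin\fm_y^{[p]}$. Choose $\psi_1$ vanishing at $x$ but not at $y$, and $w$ not vanishing at $y$. Then $sw\psi_1$ lies in $\fm_x^{[p]}$ but not in $\fm_y^{[p]}$. By the surjectivity at $y$ in Step 1, we can choose $g_1$ so that $\sigma$ is a socle section at $y$. Then $C(\sigma)$ vanishes at $x$ and not at $y$.

Hence $N$ separates points and tangent vectors on the complex variety $X$. This proves (2).
\end{proof}

\subsection{The proof of Theorem \ref{thm1} and of the corollaries}
By Theorem \ref{han}, we may take $t=C_0n$ in Theorem \ref{thm2} at every point.

If $\Omega_X$ is nef, take $B=0$ and $N=(k+1)K_X+mL$. The divisor
$$N-(k+1)(K_X+tL)=\big(m-(k+1)C_0n\big)L$$
is nef for $m\geq(k+1)C_0n$. This gives both parts of Theorem \ref{thm1}, since $2C_0<4$. Corollary \ref{cor1} is the case $L=K_X$.

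For Corollary \ref{cor2}, take $k=1$, $B=\nu L$ and $N=K_X+mL$. Then
$$N-2(K_X+tL)-nB=(\tau L-K_X)+\big(m-\tau-(\nu+2C_0)n\big)L$$
is nef, and Theorem \ref{thm2}(2) applies. \qed

\end{document}
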